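\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\vZ}{\mathcal{Z}}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\vU}{\mathcal{U}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sm}{\setminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest}{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

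\title{Attracting ends and hyperbolic actions of big mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which mapping class groups of infinite-type surfaces act nonelementarily on a Gromov hyperbolic space, with no assumption on the space of ends or on the continuity of the action. This happens exactly when the surface has a nondisplaceable subsurface of finite type, or an end which is fixed by every homeomorphism and attracting for none. We also show that every nonelementary action is either locally bounded or concentrated at such an end. For instance, the mapping class group of the Loch Ness monster acts transitively on hyperbolic $3$-space, while that of Jacob's ladder has no nonelementary action at all.
\end{abstract}

\maketitle

\section{Introduction}

We begin with an elementary remark. Given a puncture of a surface, some homeomorphism drags a whole neighbourhood of it into the puncture. A translation does the same for either end of Jacob's ladder. The end of the Loch Ness monster behaves differently: the complement of a neighbourhood has finite genus, and no homeomorphism can increase that genus. We call an end \emph{attracting} if it has a neighbourhood in the surface whose iterates under some homeomorphism shrink down to the end. This distinction turns out to be the missing ingredient in a basic question: for which infinite-type surfaces $\Sigma$ does $\MCG(\Sigma)$ have an action on a hyperbolic space resembling the action on the curve graph in the finite-type case?

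An isometric action on a Gromov hyperbolic space is \emph{nonelementary} if there are two loxodromic elements with no common fixed point at infinity (such actions are also said to be of general type). A connected subsurface is \emph{nondisplaceable} if it meets its image under every homeomorphism, and an end is \emph{fixed} if every homeomorphism fixes it. Our first result answers the question for all surfaces.

\begin{thmintro}\label{A}
Let $\Sigma$ be an infinite-type surface. Then $\MCG(\Sigma)$ admits a nonelementary action on a hyperbolic space if and only if $\Sigma$ contains a nondisplaceable subsurface of finite type or has a fixed end which is not attracting.
\end{thmintro}

For example, if $\Sigma$ has $k<\infty$ ends, all nonplanar, then such an action exists precisely when $k\neq 2$. The case $k=1$ may be unexpected, since every continuous isometric action of the mapping class group of the Loch Ness monster has bounded orbits \cite{MR}.

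The two conditions in Theorem \ref{A} correspond to two kinds of actions. We say that an action is \emph{locally bounded} if some open subgroup has bounded orbits. It is \emph{concentrated at an end} $x$ if, for every neighbourhood of $x$ in the surface, the mapping classes supported there act nonelementarily.

\begin{thmintro}\label{B}
Let $\Sigma$ be an infinite-type surface. Every nonelementary action of $\MCG(\Sigma)$ on a hyperbolic space is either locally bounded or concentrated at an end $x$, and not both. In the second case $x$ is unique, fixed and not attracting, and the mapping classes which are trivial near $x$ form a subgroup with bounded orbits.

Conversely, for every fixed end $x$ which is not attracting there is a surjective homomorphism $\MCG(\Sigma)\to\SL_2(\CC)$ such that the resulting action on $\mathbb{H}^3$ is concentrated at $x$.
\end{thmintro}

This gives an automatic continuity statement: \emph{all nonelementary actions of $\MCG(\Sigma)$ are locally bounded if and only if all fixed ends of $\Sigma$ are attracting}. It remains to understand locally bounded actions.

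\begin{thmintro}\label{C}
Let $\Sigma$ be an infinite-type surface. Then $\MCG(\Sigma)$ admits a locally bounded nonelementary action on a hyperbolic space if and only if $\Sigma$ contains a nondisplaceable subsurface of finite type.

If the maximal ends of $\Sigma$ are stable, then for every such action there is a compact nondisplaceable subsurface $K$ such that the mapping classes supported in $K$ already act nonelementarily.
\end{thmintro}

These results are motivated by the following problem, which also motivated the omnipresent arc graph of Fanoni, Ghaswala and McLeay \cite{FGM}.

\begin{quest}[{see \cite[Problem 2.1]{AIM}}]
Which infinite-type surfaces have a good analogue of the curve complex, and what does it look like?
\end{quest}

If a good analogue is required to be hyperbolic with a nonelementary action, the theorems settle the existence part. Actions concentrated at an end are never Baire measurable, so a measurable analogue exists exactly when there is a nondisplaceable subsurface of finite type. If it is cobounded, it is equivariantly quasi-isometric to a graph whose vertices are finite systems of curves (Remark \ref{rmk:graphs}).

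\subsection{Other work on hyperbolic actions}
Hyperbolic graphs of arcs or curves have been constructed for many classes of surfaces \cite{Bav,AFP,DFV,FGM,BV1,BQR}, and for stable surfaces with coarsely boundedly generated mapping class group it is now known when the group itself is hyperbolic \cite{BV2}. The result closest to ours is due to Horbez, Qing and Rafi \cite[Theorem 1]{HQR}. They prove that a nondisplaceable subsurface of finite type gives a continuous nonelementary action, and we use this. They prove the converse for \emph{continuous} actions, when the space of ends is \emph{tame} and the group is \emph{coarsely boundedly generated}. Theorem \ref{C} removes the last two hypotheses, and Theorems \ref{A} and \ref{B} describe what happens without the first. Discontinuous actions do arise naturally: the action on the omnipresent arc graph is one in general \cite{FGM}.

Some cases of non-existence were known. Vlamis \cite{V1,V2} showed that the groups of perfectly self-similar and of telescoping surfaces have no unbounded isometric actions at all. This approach cannot apply to surfaces such as Jacob's ladder, whose group does have unbounded actions. Our use of commuting conjugates is in the spirit of \cite{HQR} and of the criterion of Balasubramanya, Fournier-Facio and Genevois \cite{BFG}.

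The construction in Theorem \ref{B} builds on an idea of Domat \cite{Dom}, who used projection complexes along a sequence of subsurfaces leaving every compact set to find discontinuous homomorphisms to $\mathbb{Q}$. The trick of adding a puncture is from his appendix with Dickmann. Bestvina, Domat and Rafi \cite{BDR} developed this method in their classification of the stable surfaces with automatic continuity. Abelian quotients cannot produce nonelementary actions, so we need a noncommutative way of counting. It is related to the counting maps of \cite{Bro,HS} and to the use of ultrafilters in \cite{CS}, and it depends on the exact projection axioms of \cite{BBFS}.

\subsection{Plan of the paper}
After the preliminaries, we show in Section \ref{sec:two} that there are only two kinds of nonelementary actions. Section \ref{sec:flux} contains a fragmentation lemma, which we use in Section \ref{sec:attracting} to rule out actions concentrated at attracting ends. In Section \ref{sec:construction} we construct actions concentrated at all other fixed ends, proving Theorem \ref{B}. In Section \ref{sec:lb} we prove Theorems \ref{C} and \ref{A} and discuss examples.

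\section{Preliminaries}

\subsection{Surfaces and ends}
Surfaces are connected, orientable and second countable, and homeomorphisms of surfaces preserve the orientation. Throughout, $\Sigma$ is an infinite-type surface without boundary, $G$ is its group of homeomorphisms, $E$ is its space of ends and $E_g\subset E$ is the set of nonplanar ends. We view an action of $\MCG(\Sigma)$ as an action of $G$.

We use the classification of surfaces \cite{Ric} in the following form. A surface with compact boundary is determined by its genus, its number of boundary components and its pair of spaces of ends. Given two surfaces with the same invariants, any homeomorphism between these pairs is induced by a homeomorphism of surfaces, which can be prescribed on the boundary compatibly with the orientations.

A \emph{flare} is a closed noncompact subsurface $D$ bounded by a single separating curve. We write $D^*$ for its set of ends and say that $D$ is \emph{around} $x$ if $x\in D^*$. A \emph{chain defining $x$} is a sequence of flares around $x$, with $D_{j+1}\subset\inte D_j$, which leaves every compact set.

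\begin{defn}
An end $x$ is \emph{attracting} if there are $s\in G$ and a flare $D$ such that $(s^jD)_{j\geq0}$ is a chain defining $x$.
\end{defn}

If $D'\subset \inte D$ are flares, we call $D\sm\inte D'$ a \emph{block}. Its \emph{type} $[D:D']$ is the homeomorphism class of the surface obtained by capping its two boundary curves with disks. We write connected sum additively, so $[D:D'']=[D:D']+[D':D'']$.

For a closed set $W\subset\Sigma$, let $G_W$ be the group of homeomorphisms supported in $W$, and $\Fix(W)$ the group of those which are the identity on $W$. Let $G_c$ be the group of compactly supported homeomorphisms, and let $R_x$ be the group of homeomorphisms which are \emph{trivial near $x$}, that is, equal to the identity on some flare around $x$. A \emph{core} is a compact connected subsurface $K$ such that the closures of its complementary components are flares. Then $\Fix(K)$ is the direct product of the groups $G_D$ over these flares. Cores exhaust $\Sigma$, and the images of the groups $\Fix(K)$ form a basis of neighbourhoods of the identity in $\MCG(\Sigma)$.

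A clopen set $U'\subset E$ is a \emph{copy} of a clopen set $U$ if $(U,U\cap E_g)$ and $(U',U'\cap E_g)$ are homeomorphic. If $U$ and $U'$ are disjoint, such a homeomorphism and its inverse extend by the identity to an involution of $E$. We call it a \emph{swap}; it is induced by an element of $G$. In particular, an identification of a set with a copy sends each end into its own $G$-orbit \cite[Lemma 4.4]{FGM}.

A \emph{minimal set} is a minimal nonempty closed $G$-invariant subset of $E$. It is either finite or perfect, and every nonempty closed invariant set contains one. The points of minimal sets are the \emph{maximal ends} of Mann and Rafi \cite{MR} (see \cite[Section 5]{FGM}). We write $\vF$ for the set of finite-orbit ends. An end is \emph{stable} if one of its clopen neighbourhoods has a copy in each of its neighbourhoods.

\subsection{Actions on hyperbolic spaces}
Let $G$ act by isometries on a geodesic Gromov hyperbolic space $\XX$, not necessarily proper, with basepoint $o$. Write $\tau(g)=\lim d(o,g^no)/n$, and $g^\pm$ for the attracting and repelling points of a loxodromic $g$. A subset $S\subset G$ is \emph{bounded} if $So$ is bounded. A product of finitely many bounded sets is bounded. A subgroup is \emph{elementary} if its action is not nonelementary.

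For $H\leq G$, let $\Fin(H)$ be the set of points of $\partial\XX$ with finite $H$-orbit. By Gromov's classification of actions (\cite[Section 8.2]{Gro}, \cite[Section 3]{CCMT}), \emph{$\Fin(H)$ is empty if $H$ is nonelementary, and has one or two points if $H$ is elementary and unbounded}.

When $G$ is nonelementary, we denote by $\vZ$ the normal subgroup fixing its limit set pointwise. We record some standard consequences of the classification.

\begin{lemma}\label{lem:hyp}
Suppose $G$ is nonelementary, and let $H,H'\leq G$.
\begin{enumerate}
\item If $H$ is normalised by a nonelementary subgroup, then $H$ is bounded or nonelementary.
\item The group $\vZ$ is bounded. It contains every bounded conjugation-invariant set, and so every elementary normal subgroup. Moreover, $H$ is elementary if and only if $H\vZ$ is.
\item If $H$ is nonelementary and $[H,H']\subset\vZ$, then $H'$ is bounded.
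\item If $H$ is nonelementary and $s\in G$, then $\tau$ is unbounded on $Hs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\Fin(H)$ is a nonempty finite set preserved by a nonelementary group.

(2) As $\Fin(\vZ)$ is infinite, $\vZ$ is bounded. The elements of a bounded conjugation-invariant set move all points of $Go$ a bounded distance, so they fix the limit set. Finally, for $z\in\vZ$ we have $(gz)^n\in g^n\vZ$, so $gz$ is loxodromic if and only if $g$ is, with the same fixed points.

(3) If $h\in H$ is loxodromic and $k\in H'$, then $kh^no\in h^n\vZ ko$, so $k$ fixes $h^+$. Thus $\Fin(H')$ has more than two points.

(4) Take independent loxodromics $f_1,f_2\in H$ and choose $h\in\{f_1,f_2\}$ with $s^{-1}h^-\neq f_1^+$. For $g_k=f_1^kh^ks$, the sequences $g_ko$ and $g_k^{-1}o$ converge to the distinct points $f_1^+$ and $s^{-1}h^-$. Their Gromov products are therefore bounded, so $d(o,g_ko)-\tau(g_k)$ is bounded and $\tau(g_k)\to\infty$.
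\end{proof}

\section{Two kinds of actions}\label{sec:two}

In the notation above, an action is locally bounded if $\Fix(K)$ is bounded for some core $K$. It is concentrated at $x$ if $G_D$ is nonelementary for every flare $D$ around $x$. These conditions are clearly incompatible.

\begin{prop}\label{prop:two}
A nonelementary action which is not locally bounded is concentrated at an end $x$. This end is unique and fixed, and $R_x\subset\vZ$.
\end{prop}

\begin{proof}
Suppose first that $\Fix(K)$ is elementary for some core $K$. For cores $K'\supset K$, the groups $\Fix(K')$ are elementary and unbounded. So the sets $\Fin(\Fix(K'))$ have one or two points, and they increase with $K'$. After enlarging $K$, we may assume that they are all equal. Given $g\in G$, take $K'\supset K\cup gK$. Then
$$g\Fin(\Fix(K))=\Fin(\Fix(gK))\subset\Fin(\Fix(K'))=\Fin(\Fix(K)),$$
so $G$ has a finite orbit in $\partial\XX$, a contradiction.

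Hence every $\Fix(K)$ is nonelementary. By Lemma \ref{lem:hyp}(1) and (3), exactly one of its factors $G_D$ is nonelementary. As $K$ runs through an exhaustion, these flares $D$ are nested and define an end $x$, at which the action is concentrated. Homeomorphisms supported in disjoint flares commute, so $x$ is unique by Lemma \ref{lem:hyp}(3), and is therefore fixed. For the same reason $\Fix(D)$ is bounded for every flare $D$ around $x$. So the normal subgroup $R_x$ has no loxodromic element, and it lies in $\vZ$.
\end{proof}

\begin{rmk}\label{rmk:graphs}
If the function $g\mapsto d(o,go)$ is Baire measurable on the Polish group $\MCG(\Sigma)$, then the action is locally bounded. Indeed, some sublevel set $S$ is nonmeagre, and $S^{-1}S$ is then a neighbourhood of the identity by Pettis' theorem \cite[Theorem 9.9]{Kec}. In particular, continuous actions are locally bounded.

If an action is locally bounded, some finite set of curves $\mu$ has bounded stabiliser $V$. Suppose it is also cobounded, and join $g\mu$ to $h\mu$ when $gVo$ and $hVo$ are within a large fixed distance. By the \v{S}varc--Milnor argument, the resulting graph is equivariantly quasi-isometric to $\XX$.
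\end{rmk}

\section{Recurrent ends and their flux}\label{sec:flux}

The goal of this section is to cut a homeomorphism along a curve close to a given end. The obstruction lies in an abelian group, which generalises the target of the shift homomorphisms in \cite{APV,MR,HQR}.

\begin{defn}
An end $x$ is \emph{recurrent} if it has a clopen neighbourhood $S$ such that every clopen subset of $E$ contained in $S\sm\{x\}$ has a copy in every neighbourhood of $x$.
\end{defn}

Stable ends and attracting ends are recurrent. Let $x\in\vF$ be recurrent. Choose a chain $(D_j)_{j\geq 0}$ defining $x$ such that $D_0^*\subset S$, the set $D_0^*$ contains no other point of the orbit of $x$, and $D_0$ is planar if $x$ is. Let $\mathcal{M}$ be the commutative monoid generated by the types of blocks between flares around $x$ contained in $D_0$. Then:
\begin{equation}\label{eq:rec}
\text{for all $c\in\mathcal M$ and $j\geq0$, the type $c$ is a summand of $[D_j:D_l]$ for all large $l$.}
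\end{equation}
It is enough to check this when $c$ is the type of one block. The set of ends of the block has a copy in $D_j^*$. This copy misses $x$, so it lies in $D_j^*\sm D_l^*$ for large $l$. If the block has positive genus, then $x$ is nonplanar and the genus of $[D_j:D_l]$ tends to infinity with $l$. So \eqref{eq:rec} follows from the classification of surfaces.

For flares $D,D'\subset D_0$ around $x$, set $\delta(D,D')=[D:D'']-[D':D'']$ in the Grothendieck group of $\mathcal M$, where $D''$ is any small enough flare around $x$. This does not depend on $D''$, and $\delta(D,D')+\delta(D',D''')=\delta(D,D''')$. If $g$ fixes $x$, then $\delta(gD,gD')=\delta(D,D')$ whenever both sides are defined. It follows that the \emph{flux}
$$\fl_x(g)=\delta(D,gD)\qquad(D\text{ small})$$
is independent of $D$, and is a homomorphism from the stabiliser of $x$ to an abelian group.

\begin{lemma}\label{lem:cut}
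Let $g\in\ker \fl_x$ and $i\geq0$. For every large enough $j$ there is a homeomorphism $p$, supported in a block $D_i\sm\inte D_m$, such that $pg$ preserves $D_j$ and is the identity on $\partial D_j$.
\end{lemma}

\begin{proof}
Increasing $i$, we may assume that $gD_k\subset D_0$ for all $k\geq i$. For such a $k$ and for large $k'$, the vanishing of the flux gives $c\in\mathcal M$ with $[D_k:D_{k'}]+c=[gD_k:D_{k'}]+c$. By \eqref{eq:rec},
\begin{equation}\label{eq:equal}
[D_k:D_l]=[gD_k:D_l]\quad\text{for all large }l.
\end{equation}
Fix $l$ satisfying \eqref{eq:equal} for $k=i$. If $j>l$ is so large that $gD_j\subset\inte D_l$, then
$$[D_i:gD_j]=[D_i:D_l]+[D_l:gD_j]=[gD_i:gD_j]=[D_i:D_j].$$
By \eqref{eq:equal} with $k=j$, we also have $[gD_j:D_m]=[D_j:D_m]$ for large $m$. So the curves $g(\partial D_j)$ and $\partial D_j$ cut $D_i\sm\inte D_m$ into blocks of the same types. There is therefore a homeomorphism $p$ supported in $D_i\sm\inte D_m$ which agrees with $g^{-1}$ on $g(\partial D_j)$ and sends $gD_j$ to $D_j$.
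\end{proof}

\section{Attracting ends}\label{sec:attracting}

In this section we prove the following.

\begin{prop}\label{prop:attracting}
No action of $G$ is concentrated at an attracting end.
\end{prop}

Suppose that an action is concentrated at an attracting end $x$. By Proposition \ref{prop:two}, $x$ is fixed and $R=R_x$ lies in $\vZ$. Choose $s\in G$ and a chain $D_j=s^jD_0$ defining $x$, with $D_0$ small enough for Section \ref{sec:flux} to apply. Write $B[a,b]=D_a\sm\inte D_b$.

The key point is that a homeomorphism supported on a sparse sequence of blocks can be moved into the gaps between them, without changing the conjugacy class of its product with $s$.

\begin{lemma}\label{lem:sparse}
Let $1\leq a_n<b_n$ be integers with $a_{n+1}\geq 4b_n$ for all $n$. The group $P$ of homeomorphisms supported in $\bigcup_n B[a_n,b_n]$ is elementary.
\end{lemma}

\begin{proof}
Let $P'$ be the group of homeomorphisms supported in $\bigcup_nB[2b_n,3b_n]$. Write $f\in P$ as $\prod_n f_n$, with $f_n$ supported in $B[a_n,b_n]$, and set
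$$f_n'=s^{2b_n}f_ns^{-2b_n},\qquad h_n=f_n\,(sf_ns^{-1})\cdots(s^{2b_n-1}f_ns^{-(2b_n-1)}).$$
Then $h_nf_n'=f_n\,(sh_ns^{-1})$. All four factors in this identity are supported in $B[a_n,3b_n]$, and these blocks are pairwise disjoint and leave every compact set. So $h=\prod h_n$ and $f'=\prod f_n'\in P'$ are homeomorphisms, and $hf'=fshs^{-1}$. That is,
\begin{equation}\label{eq:conj}
h^{-1}(fs)h=f's.
\end{equation}

Let $Q$ and $Q'$ be the groups generated by the conjugates of $P$ and of $P'$, respectively, under powers of $s$. The gaps between the intervals $[a_n,b_n]$ and $[2b_m,3b_m]$ tend to infinity. So for each $k\in\ZZ$ the supports of $s^kPs^{-k}$ and $P'$ are disjoint near $x$, and hence $[Q,Q']\subset R$.

Suppose that $P$ is nonelementary. Then so is $Q$, and $Q'$ is bounded by Lemma \ref{lem:hyp}(3). Since $s$ normalises $Q'$, we have $(f's)^k\in s^kQ'$ for all $k$, so $\tau(f's)=\tau(s)$. By \eqref{eq:conj}, $\tau(fs)=\tau(s)$ for every $f\in P$. This contradicts Lemma \ref{lem:hyp}(4).
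\end{proof}

The normal subgroup $\ker\fl_x$ contains $[G,G]$, so it is nonelementary by Lemma \ref{lem:hyp}(2) and (3). Fix a countable nonelementary subgroup $\Gamma\leq\ker\fl_x$. Call a sequence $t=(t_j)_{j\geq 0}$ of positive integers \emph{adapted} if $t_{j+1}\geq4t_j$ for all $j$, and each $g\in\Gamma$ satisfies $gD_{t_{j+1}}\subset D_{t_j}$ for all large $j$. Subsequences of adapted sequences are adapted. Let $P(t)$ be the group of homeomorphisms which, for all large $j$, preserve $D_{t_j}$ and are the identity on its boundary.

\begin{lemma}\label{lem:adapted}
If $t$ is adapted, then $P(t)$ is bounded.
\end{lemma}

\begin{proof}
For $r\in\ZZ/4\ZZ$, let $P_r$ and $\widetilde P_r$ be the groups of homeomorphisms supported in
$$\bigcup_{j\geq1,\ j\equiv r}B[t_j,t_{j+1}]\qquad\text{and}\qquad\bigcup_{j\geq 1,\ j\equiv r}B[t_{j-1},t_{j+2}],$$
respectively. By Lemma \ref{lem:sparse}, $\widetilde P_r$ is elementary, and so is $R\widetilde P_r$. If $g\in\Gamma$, then $gB[t_j,t_{j+1}]\subset B[t_{j-1},t_{j+2}]$ for all large $j$, so $gP_rg^{-1}\subset R\widetilde P_r$. The group generated by the $\Gamma$-conjugates of $P_r$ is thus elementary and normalised by $\Gamma$. It is bounded by Lemma \ref{lem:hyp}(1). Finally, $P(t)\subset RP_0P_1P_2P_3$.
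\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:attracting}]
Enumerate $\Gamma$ and set $t_0=1$. Choose $t_j\geq4t_{j-1}$ inductively, so large that for each of the first $j$ elements $g$ of $\Gamma$:
\begin{itemize}
\item $gD_{t_j}\subset D_{t_{j-1}}$, and
\item Lemma \ref{lem:cut} gives $p_{g,j}$, supported in a block in $D_{t_{j-1}}$, such that $p_{g,j}\,g$ preserves $D_{t_j}$ and is the identity on its boundary.
\end{itemize}
At the next step, also take $t_{j+1}$ so large that these finitely many $p_{g,j}$ are supported in $B[t_{j-1},t_{j+1}]$. Then $t$ is adapted, and so are its subsequences $t^{\rm odd}$ and $t^{\rm even}$ of odd and even index.

Given $g\in\Gamma$, let $p$ be the product of the $p_{g,j}$ over all large even $j$. Then $p\in P(t^{\rm odd})$ and $pg\in P(t^{\rm even})$. So $\Gamma\subset P(t^{\rm odd})P(t^{\rm even})$, which is bounded by Lemma \ref{lem:adapted}. This is a contradiction.
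\end{proof}

\section{Actions concentrated at an end}\label{sec:construction}

Throughout this section $x$ is a fixed end which is not attracting. We first find subsurfaces near $x$ which are nondisplaceable in an asymptotic sense. We then use their subsurface projections to build a homomorphism.

The end $x$ is not a puncture. So there is a chain $(D_j)_{j\geq0}$ defining $x$ with the following properties. If $x$ is nonplanar, every block $D_j\sm\inte D_{j+1}$ has positive genus. If $x$ is planar, $D_0$ is planar and every such block has at least two ends. Fix a point $*\notin D_0$, let $H\leq G$ be its stabiliser, and put $\Sigma^\circ=\Sigma\sm\{*\}$.

\subsection{Subsurfaces near the end}

\begin{lemma}\label{lem:Hn}
For all large $n$ there are a subgroup $H_n\leq H$ containing $H\cap G_c$, and an integer $m(n)\geq n+3$, such that:
\begin{enumerate}
\item each element of $H$ lies in $H_n$ for all large $n$;
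\item no element of $H_n$ maps $D_n$ into $D_{m(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k<n$, let $O_{k,n}=G\cdot(D_k^*\sm D_n^*)$. This is an open invariant set not containing $x$.

\textbf{Case 1:} there is $k$ such that, for every $n>k$, the set $T_n=D_k^*\sm O_{k,n}$ contains an end other than $x$. Note that $T_n\subset D_n^*$. Let $H_n$ be the setwise stabiliser of $T_n$ in $H$. If $g\in H$ and $n$ is so large that $g^{\pm1}D_n\subset D_k$, then $g^{\pm1}T_n\subset D_k^*\sm O_{k,n}=T_n$. This proves (1). For (2), choose $m(n)\geq n+3$ with $T_n\not\subset D_{m(n)}^*$.

\textbf{Case 2:} for every $k$ there is $n>k$ with $D_k^*\sm\{x\}\subset O_{k,n}$. We take all the subgroups $H_n$ to be $H$. If (2) cannot be arranged, there is $k$ such that for every $m$ some $g_m\in G$ maps $D_k$ into $D_m$. We show that $x$ is then attracting.

Choose $n$ for this $k$, and let $g=g_n$. The block $B=D_k\sm\inte gD_k$ contains $D_k\sm\inte D_n$. Let $C$ be its set of ends. Glue copies $B_0,B_1,\dots$ of $B$ in a row to obtain a surface $D^\infty$ with one boundary curve. Its space of ends is $(\NN\times C)\cup\{\infty\}$. By the choice of the chain, either $D_k$ and $D^\infty$ are both planar, or $x$ and $\infty$ are both nonplanar.

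Consider the spaces $D_k^*\sm\{x\}$ and $\NN\times C$, with their nonplanar ends marked. Every compact open subset of either has a copy in the other which avoids any given compact set. In one direction, this holds because $g_mC\subset D_m^*\sm\{x\}$. In the other, it holds because a compact open subset of $D_k^*\sm\{x\}\subset O_{k,n}$ splits into finitely many clopen pieces, each of which can be moved into $C$. Exhaust both spaces by compact open sets, and extend a partial homeomorphism alternately forwards and backwards. This gives a homeomorphism between them, which extends by sending $x$ to $\infty$. So $D_k$ is homeomorphic to $D^\infty$, with $x$ corresponding to $\infty$.

We can thus write $\Sigma=W\cup B_0\cup B_1\cup\cdots$, where $W=\Sigma\sm\inte D_k$. Moreover, $W\cup B_0$ is homeomorphic to $W\cup B=gW$, and hence to $W$. So the shift $B_j\to B_{j+1}$ extends to a homeomorphism of $\Sigma$, and $x$ is attracting. This is a contradiction.
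\end{proof}

In each block $D_j\sm\inte D_{j+1}$, let $C_j$ be a regular neighbourhood of the union of the two boundary curves and an arc joining them. This is a pair of pants. For large $n$, set
$$K_n=C_n\cup\dots\cup C_{m(n)-1},\qquad K_n'=C_{n-1}\cup K_n.$$
Then $K_n$ is a sphere with at least five holes. By the choice of the chain, its boundary curves are essential and pairwise non-isotopic in $\Sigma^\circ$. The Dehn twist about a curve in $C_{n-1}\cup C_n$ crossing $\partial D_n$ essentially is supported in $K'_n$ and changes the isotopy class of $K_n$.

\begin{lemma}\label{lem:nondisp}
If $g\in H_n$, then $gK_n$ cannot be isotoped off $K_n$ in $\Sigma^\circ$.
\end{lemma}

\begin{proof}
Since $H_n$ contains $H\cap G_c$, it suffices to rule out $gK_n\cap K_n=\emptyset$. Write $m=m(n)$. The connected set $gK_n$ contains the curves $g(\partial D_n)$ and $g(\partial D_m)$, which separate $*$ from $x$. If it misses $K_n$, it must therefore lie in $D_m$ or in $\Sigma\sm D_n$. In the first case $gD_n\subset D_m$, and in the second $D_n\subset gD_m$. Both contradict Lemma \ref{lem:Hn}(2).
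\end{proof}

\subsection{Reading subsurface projections}
The next lemma gives many maps to an arbitrary countable group. Any given product is respected by all but a bounded number of them.

\begin{lemma}\label{lem:words}
Let $A$ be a countable group and let $n$ be large. There are maps $q_{n,i}\colon H_n\to A$, for $i\geq1$, such that:
\begin{enumerate}
\item $q_{n,i}(g)$ depends only on the isotopy class of $gK_n$ in $\Sigma^\circ$, and $q_{n,i}(1)=1$;
\item for any $g,h\in H_n$, we have $q_{n,i}(gh)=q_{n,i}(g)q_{n,i}(h)$ for all but at most $15$ values of $i$;
\item for any $a_1,\dots,a_n\in A$, there is $f$ supported in $K_n'$ with $q_{n,i}(f)=a_i$ for all $i\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=K_n$, and let $\mathbf Y$ be the $H_n$-orbit of its isotopy class in $\Sigma^\circ$. Two distinct members of $\mathbf Y$ are not disjoint, by Lemma \ref{lem:nondisp}, and are not nested, since they are homeomorphic. So their subsurface projections to one another's curve graphs are defined, and they satisfy the projection axioms (\cite[Section 5]{BBF}; see \cite[Section 2.3]{HQR} for the infinite-type setting).

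By \cite[Theorem 4.1]{BBFS}, the projection distances can be changed by a bounded amount to obtain $H_n$-invariant functions $d_Y(X,Z)$ satisfying the strong projection axioms, with some constant $\theta$. For $L>2\theta$, let
$$S(X,Z)=\{Y\in\mathbf Y\sm\{X,Z\}: d_Y(X,Z)>L\}.$$
This set is finite, and it is empty if $X=Z$. We need the following facts from \cite{BBFS}.
\begin{enumerate}
\item[(a)] (Lemma 2.2 and Proposition 2.3.) The set $S(X,Z)$ is totally ordered by
$$W<W'\iff d_W(X,W')>\theta\iff d_W(W',Z)\leq\theta,$$
and $S(Z,X)$ is the same set with the reverse order. Add $X$ and $Z$ as least and greatest elements. Then $d_W(W_0,W_1)=d_W(X,Z)$ whenever $W_0<W<W_1$.
\item[(b)] (Lemma 3.6.) For any $X,Y,Z$, the set $S(X,Z)$ consists of an initial segment of $S(X,Y)$, followed by at most two elements, followed by a terminal segment of $S(Y,Z)$.
\item[(c)] (Lemma 2.4.) If consecutive terms of $Y_0,\dots,Y_{r+1}$ are distinct and $d_{Y_j}(Y_{j-1},Y_{j+1})>L$ for $1\leq j\leq r$, then $Y_1<\dots<Y_r$ belong to $S(Y_0,Y_{r+1})$.
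\end{enumerate}
Fix $\eta$ supported in $K'_n$ with $\eta K\neq K$, and take $L$ so large that $S(K,\eta K)$ is empty. Let $w(X,Z)$ be the word whose letters are the numbers $d_W(X,Z)$, for $W\in S(X,Z)$ taken in order. A bar will denote the reversal of a word.

\textbf{Step 1: triangles.} We claim that for any $X,Y,Z\in\mathbf Y$ there are words $u_X,u_Y,u_Z$, and words $e,e',e''$ of length at most $4$, with
\begin{equation}\label{eq:tripod}
w(X,Y)=u_X\,e\,\overline{u_Y},\qquad w(Y,Z)=u_Y\,e'\,\overline{u_Z},\qquad w(X,Z)=u_X\,e''\,\overline{u_Z}.
\end{equation}
Let $\alpha_X$ be the longest common initial segment of $S(X,Y)$ and $S(X,Z)$, and define $\alpha_Y$ and $\alpha_Z$ similarly. By (b), $\alpha_X$ and $\alpha_Z$ cover all but at most two elements of $S(X,Z)$. They share at most one element. Indeed, two shared elements $W<W'$ would appear in this order in both $S(X,Y)$ and $S(Y,Z)$, and (a) would give $d_W(W',Y)\leq\theta$ and $d_W(Y,W')>\theta$. The same holds on the other two sides.

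Now remove the last element from each nonempty $\alpha_X,\alpha_Y,\alpha_Z$. The shortened segments are disjoint and miss at most four elements of each side. Each remaining $W\in\alpha_X$ has a successor $W'\in\alpha_X$, so $d_W(X,Y)=d_W(X,W')=d_W(X,Z)$ by (a). The same is true at $Y$ and $Z$, and \eqref{eq:tripod} follows.

\textbf{Step 2: prescribing the word.} Let $\psi$ be supported in $K$ and pseudo-Anosov on $K$. It acts loxodromically on the curve graph of $K$ \cite{MM}, so the numbers
$$\ell(k)=d_K(\eta^{-1}K,\psi^k\eta K)$$
tend to infinity. Let $V$ be the infinite set of those values $\ell(k)$ which exceed $L$. We claim that every word $(\ell(k_1),\dots,\ell(k_r))$ with letters in $V$ equals $w(K,fK)$ for some $f$ supported in $K'_n$.

Set $f_1=\eta$ and $f_{j+1}=f_j\psi^{k_j}\eta$. Put $Y_0=K$, $Y_j=f_jK$ and $f=f_{r+1}$. Each pair $(Y_j,Y_{j+1})$ is a translate of $(K,\eta K)$, and $d_{Y_j}(Y_{j-1},Y_{j+1})=\ell(k_j)$ by invariance. By (c) and (a), $Y_1<\dots<Y_r$ lie in $S(K,fK)$ and contribute the required letters. Any other element of $S(K,fK)$ would lie between some $Y_j$ and $Y_{j+1}$. By (a) it would belong to $S(Y_j,Y_{j+1})$, which is empty. This proves the claim.

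\textbf{Step 3: the maps.} Choose pairwise distinct letters $v_{i,a},v'_{i,a}\in V$, for $i\geq1$ and $a\in A$. We call them the letters of \emph{index} $i$. Define
$$c_i(v_{i,a},v'_{i,a})=a,\qquad c_i(v'_{i,a},v_{i,a})=a^{-1},$$
and let $c_i$ be $1$ on all other pairs of numbers. For a word $w=(w_1,\dots,w_r)$, set
$$\lambda_i(w)=c_i(w_1,w_2)\,c_i(w_2,w_3)\cdots c_i(w_{r-1},w_r),$$
so that $\lambda_i(\overline w)=\lambda_i(w)^{-1}$. Let $q_{n,i}(g)=\lambda_i(w(K,gK))$. Then (1) is clear.

For (2), apply \eqref{eq:tripod} to $X=K$, $Y=gK$ and $Z=ghK$, noting that $w(Y,Z)=w(K,hK)$. Exclude the at most $15$ indices of the letters in $e,e',e''$ and of the last letters of $u_X,u_Y,u_Z$. For any other $i$,
$$q_{n,i}(g)q_{n,i}(h)=\lambda_i(u_X)\lambda_i(u_Y)^{-1}\lambda_i(u_Y)\lambda_i(u_Z)^{-1}=q_{n,i}(gh).$$
For (3), apply Step 2 to the word $(v_{1,a_1},v'_{1,a_1},\dots,v_{n,a_n},v'_{n,a_n})$.
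\end{proof}

\subsection{The homomorphism}
We now discard the exceptional indices by passing to an ultrapower.

\begin{prop}\label{prop:sl2}
There is a homomorphism $\MCG(\Sigma)\to\SL_2(\CC)$ such that $G_D$ maps onto $\SL_2(\CC)$ for every flare $D$ around $x$.
\end{prop}

\begin{proof}
Let $A=\SL_2(\overline{\mathbb Q})$. Choose an infinite set $J$ of large integers such that the $K'_n$, for $n\in J$, are pairwise disjoint. Let
$$\Omega=\{(n,i): n\in J,\ 1\leq i\leq n\}.$$
Call a subset of $\Omega$ \emph{thin} if the number of its elements with a given first coordinate is uniformly bounded. Thin sets form a proper ideal containing the finite sets, so there is a nonprincipal ultrafilter $\vU$ on $\Omega$ containing no thin set. Define
$$\Phi\colon H\to A^\Omega/\vU,\qquad \Phi(g)=[(q_{n,i}(g))_{(n,i)\in\Omega}].$$
By Lemma \ref{lem:Hn}(1), only finitely many coordinates are undefined, and they do not matter. By Lemma \ref{lem:words}(2), $\Phi$ is a homomorphism.

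The map $H\to\MCG(\Sigma)$ is surjective. Suppose $g\in H$ is joined to the identity by an isotopy $(g_t)$ of $\Sigma$. The path $t\mapsto g_t^{-1}(*)$ is compact, so it misses $K_n$ for large $n$. For such $n$, the subsurfaces $g_tK_n$ avoid $*$, so $gK_n$ is isotopic to $K_n$ in $\Sigma^\circ$. Thus $\Phi(g)=1$, and $\Phi$ descends to $\MCG(\Sigma)$.

Let $D$ be a flare around $x$ and let $(a_{n,i})\in A^\Omega$. For each large $n\in J$ we have $K'_n\subset D$, and we choose $f_n$ supported in $K'_n$ with $q_{n,i}(f_n)=a_{n,i}$ for all $i\leq n$. The product $f=\prod f_n$ lies in $G_D\cap H$ and satisfies $fK_n=f_nK_n$. Hence $\Phi(f)=[(a_{n,i})]$.

Finally, $A^\Omega/\vU=\SL_2(\overline{\mathbb Q}{}^\Omega/\vU)$. The field $\overline{\mathbb Q}{}^\Omega/\vU$ is algebraically closed, has characteristic zero and has the cardinality of the continuum. It is therefore isomorphic to $\CC$.
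\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first part follows from Propositions \ref{prop:two} and \ref{prop:attracting}. The second follows from Proposition \ref{prop:sl2}, as $\SL_2(\CC)$ acts nonelementarily on $\mathbb H^3$.
\end{proof}

\section{Locally bounded actions}\label{sec:lb}

We will prove both parts of Theorem \ref{C} by studying surfaces whose maximal ends are recurrent. The first lemma is close to results in \cite{MR,LV}; we give a direct proof.

\begin{lemma}\label{lem:displ}
If $\Sigma$ has no nondisplaceable subsurface of finite type, then all its maximal ends are recurrent.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of pairs $(a,b)\in E\times E$ such that, for all neighbourhoods $U\ni a$ and $U'\ni b$, some $g\in G$ maps $E\sm U'$ into $U$. This set is closed, symmetric and invariant under $G\times G$.

We claim that it is nonempty. Otherwise, by compactness, there is a core $K$ such that no $g$ maps $E\sm D'^*$ into $D^*$, for any complementary flares $D,D'$ of $K$. Take $g$ with $gK\cap K=\emptyset$. Then $gK\subset D$ and $K\subset gD'$ for some such flares. The connected set $g(\Sigma\sm D')$ misses $K$ and meets $gK$, so it lies in $D$. This is a contradiction.

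Thus $\Delta\supset M\times M'$ for some minimal sets $M$ and $M'$. Fix $(a,b)\in M\times M'$. A minimal set other than $\{b\}$ meets every neighbourhood of $a$, so it equals $M$. Hence every maximal end $z$ lies in $M\cup M'$, and $(z,z')\in\Delta$ for some $z'$. Any clopen set missing $z'$ can be moved into any neighbourhood of $z$. Whether or not $z'=z$, this shows that $z$ is recurrent.
\end{proof}

\begin{lemma}\label{lem:copies}
Suppose all maximal ends are recurrent. Then there are finitely many minimal sets. If $U$ is a clopen set disjoint from $\vF$, and $O$ is an open set meeting every minimal set, then $U$ has a copy in $O$.
\end{lemma}

\begin{proof}
Suppose there are infinitely many minimal sets. The ends all of whose neighbourhoods meet infinitely many of them form a nonempty closed invariant set, which contains a maximal end $z$. Let $S$ be as in the definition of recurrence for $z$. Then $S\sm\{z\}$ meets a minimal set $M$ not containing $z$. By recurrence, every neighbourhood of $z$ meets $M$, which is absurd.

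Now let $y\in U$. Its orbit closure contains a minimal set $M$. Take $z\in M$ and a corresponding neighbourhood $S$. The orbit of $y$ meets $S\sm\{z\}$: if $M$ is finite this is because $y\notin\vF$, and otherwise because $M$ is perfect. So some clopen neighbourhood of $y$ has a copy in every neighbourhood of $z$, and hence in every open set meeting $M$. Partition $U$ into finitely many clopen pieces with this property, and place disjoint copies of them in $O$ one at a time. The copies miss $\vF$, and infinite minimal sets are perfect. So we can place each copy in such a way that the rest of $O$ still meets every minimal set.
\end{proof}

\begin{prop}\label{prop:lb}
Suppose all maximal ends are recurrent. In any locally bounded nonelementary action of $\MCG(\Sigma)$, the group $G_c$ is nonelementary.
\end{prop}

\begin{proof}
Let $K$ be a core with $\Fix(K)$ bounded, and suppose for a contradiction that $G_c\subset\vZ$. The closure of the group of compactly supported mapping classes is a normal subgroup contained in the image of $G_c\Fix(K)$, so it is bounded. The quotient of the pure mapping class group by this closure is abelian \cite{APV}. By Lemma \ref{lem:hyp}(2) and (3), every homeomorphism acting trivially on $E$ lies in $\vZ$.

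For a clopen set $U\subset E$, let $G(U)$ be the group of homeomorphisms fixing all ends outside $U$. If $U$ and $U'$ are disjoint, then $[G(U),G(U')]\subset\vZ$. Call a clopen set \emph{small} if it misses $\vF$ and contains no minimal set.

\textbf{Step 1: if $U$ is small, then $G(U)$ is bounded.} By Lemma \ref{lem:copies}, $U$ has a copy disjoint from $U$, which is a translate of $U$ by a swap. So $G(U)$ commutes with a conjugate modulo $\vZ$, and it is elementary.

Suppose that some such group is unbounded. Among the small sets $U$ with $G(U)$ unbounded, choose one minimising $|\Fin(G(U))|$. If $U_1$ and $U_2$ are translates of $U$ with small union, then $\Fin(G(U_1\cup U_2))$ is contained in both sets $\Fin(G(U_i))$. By minimality, all three sets are equal.

Now let $g\in G$. In each infinite minimal set, pick a point outside $U$ and a point outside $gU$. By Lemma \ref{lem:copies}, there is a translate $U_1$ of $U$ which avoids $U$ and all these points. Both $U\cup U_1$ and $gU\cup U_1$ are small, so
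$$g\Fin(G(U))=\Fin(G(gU))=\Fin(G(U_1))=\Fin(G(U)).$$
Thus $G$ has a finite orbit in $\partial\XX$, a contradiction.

\textbf{Step 2: the normal subgroup $N=\bigcup_{U\cap\vF=\emptyset}G(U)$ lies in $\vZ$.} Let $N_0$ be the union of the groups $G(U)$ over the clopen sets $U$ containing no maximal end. By Step 1, this normal subgroup has no loxodromic element, so $N_0\subset\vZ$.

Let $\mathcal T$ be the set of elements of $N$ inducing a swap. Choose disjoint clopen sets $W_1,W_2,W_3$ which miss $\vF$, such that each meets every infinite minimal set and their union $W$ contains all of them. The sets $W_i\cup W_j$ are small. Let $\sigma\in\mathcal T$. The pairs $\{y,\sigma y\}$ with $y\neq\sigma y$ which are not contained in $W$ form a clopen set containing no maximal end. Sorting the other pairs according to the $W_i$, we get
$$\mathcal T\subset N_0\,G(W_1\cup W_2)\,G(W_1\cup W_3)\,G(W_2\cup W_3).$$
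So $\mathcal T$ is bounded. It is invariant under conjugation, and hence lies in $\vZ$.

Let $g\in N$, and let $z$ be a point of an infinite minimal set $M$. Composing $g$ with a swap if necessary, we can arrange that $gz\neq z$. Composing with a second swap, which agrees with $g^{-1}$ near $gz$, we can arrange that $g$ fixes all ends near $z$. Both swaps can be supported in an arbitrarily small neighbourhood of $M$. Doing this for each infinite minimal set shows that $g\in\vZ\,G(U)$ for some small $U$. By Step 1, $g$ is not loxodromic. Therefore $N\subset\vZ$.

\textbf{Step 3: conclusion.} The set $\vF$ is finite by Lemma \ref{lem:copies}, so its pointwise stabiliser $G'$ has finite index and is nonelementary. For each $x\in\vF$, choose a chain $(D_j^x)$ as in Section \ref{sec:flux}, with the flares $D_0^x$ disjoint from each other and from $K$.

An element $g\in[G',G']$ has zero flux at every $x\in\vF$. Applying Lemma \ref{lem:cut} at each of these ends gives $p\in N$ and $j$ such that $pg$ preserves every $D_j^x$ and is the identity on its boundary. So $pg$ is the product of an element of $N$ and a homeomorphism supported in $\bigcup_xD_j^x$, and the latter lies in $\Fix(K)$. Thus the normal subgroup $[G',G']$ is contained in the bounded set $\vZ\Fix(K)$, and so lies in $\vZ$. This contradicts Lemma \ref{lem:hyp}(3).
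\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose all maximal ends are recurrent, as is the case if they are stable. Consider a locally bounded nonelementary action. By Proposition \ref{prop:lb}, there are two independent loxodromics with compact support, so $G_K$ is nonelementary for some core $K$. By Lemma \ref{lem:hyp}(3), $G_K$ cannot commute with a conjugate, so $K$ is nondisplaceable. This proves the second statement.

Together with Lemma \ref{lem:displ}, it also shows that there is no locally bounded nonelementary action if $\Sigma$ has no nondisplaceable subsurface of finite type. If $\Sigma$ does have one, then $\MCG(\Sigma)$ has a continuous nonelementary action on a hyperbolic space by \cite[Theorem 1(1)]{HQR}, and this action is locally bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B}, a nonelementary action exists if and only if there is a locally bounded one or $\Sigma$ has a fixed end which is not attracting. Now apply Theorem \ref{C}.
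\end{proof}

We finish with two examples.

\begin{eg}
Suppose $\Sigma$ has $k<\infty$ ends, all nonplanar. If $k=1$, the end is fixed and not attracting, so there are nonelementary actions. None is locally bounded, since every compact set can be displaced. If $k=2$, there is no fixed end and a translation displaces any given compact set, so there is no nonelementary action. If $k\geq3$, a core separating all the ends is nondisplaceable and there is no fixed end. So nonelementary actions exist, and all of them are locally bounded.
\end{eg}

\begin{eg}
Remove from Jacob's ladder a sequence of points converging to one of its ends. Both nonplanar ends of the resulting surface are fixed. The one accumulated by punctures is not attracting, since only finitely many punctures lie outside a flare around it. So some action is concentrated there. The other is attracting, so no action is concentrated there, although it has a neighbourhood homeomorphic to a neighbourhood of the end of the Loch Ness monster. Carrying an action is thus not a local property of an end.
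\end{eg}

The second statement of Theorem \ref{C} is the only one of our main results with a hypothesis on the space of ends. We do not know whether that hypothesis can be removed.

\end{document}
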